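\documentclass[12pt]{amsart}
\usepackage{amssymb,amstext,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rk}{\mathop\mathrm{rk}}
\newcommand{\diag}{\mathop\mathrm{diag}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{On rigid isotopy classes of real projective K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We determine which non-singular real K3 surfaces of degree $2g-2$ in $\bp^g$, with primitive hyperplane class, can be deformed to their mirror images, for all $g$ except $7$, $11$, $19$, $35$ and $59$. This completes their rigid isotopy classification in all other degrees. The case of quartics is due to Kharlamov (1984).

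Chiral surfaces exist for every $g\equiv 3\mod 4$. For $g\equiv 1\mod 4$ there are exactly two chiral families, both in $\bp^5$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{Nik79} and \cite{Nik05}, Nikulin described the connected components of moduli of real polarized K3 surfaces. This classifies non-singular real K3 surfaces $X\subset\bp^g$ of degree $2g-2$ up to deformations combined with real projective transformations. We call these classes {\it coarse}. They are recalled in Sect.~\ref{known}.

The finer equivalence usual in Hilbert's 16th problem is {\it rigid isotopy}, that is, deformation through non-singular real surfaces in $\bp^g$. For even $g$ the group $PGL_{g+1}(\br)$ is connected, and the two equivalences agree. For odd $g$, the surface $X$ is called {\it chiral} if it is not rigidly isotopic to its image under a reflection. A coarse class consists of two rigid isotopy classes if it is chiral, and of one otherwise. So the rigid isotopy classification comes down to the question: {\it Which real projective K3 surfaces are chiral?}

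For quartics this was answered by Kharlamov \cite{Kh84}, \cite{Kh88}. Finashin and Kharlamov \cite{FK08}, \cite{FK19} solved the same problem for cubic fourfolds, using symmetries of fundamental polyhedra of reflection groups. We know of no solution for K3 surfaces with an odd $g>3$. The polyhedra change with the degree and in general have infinitely many faces.

In Sect.~\ref{secchar} we show that chirality means triviality of a character $w$ of an arithmetic group. We calculate $w$ on involutions, and this proves achirality of most classes. In Sect.~\ref{seceight} we treat the two classes of degree $8$ which have no suitable involution.

In Sect.~\ref{secthree} we consider the seven types which remain for $g\equiv 3\mod 4$. Comparing the determinant of cohomology on a K3 surface and on a torus, we show that $w$ comes from a character which depends only on the polarization modulo $4$. (Orientations of real determinant lines were studied in other settings in \cite{Cr}, \cite{TW}.) This lets us pass from Kharlamov's theorem to arbitrary degree. For two types $w$ is always trivial. For the others it is expressed by the winding number of an explicit function on a modular curve.

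Let $T_h$ be the closed orientable surface of genus $h$. We call $X(\br)$ {\it contractible} if all its loops are contractible in $\br\bp^g$, and we write $X(\br)\sim0$ if its class in $H_2(X(\bc),\bz/2)$ is zero. Our result is the following.

\begin{theorem}\label{main}
Let $X\subset\bp^g$ be a non-singular real K3 surface embedded by the complete linear system of a primitive class of square $2g-2$.

(i) If $g\equiv1\mod4$, then $X$ is chiral if and only if $g=5$ and either $X(\br)=T_3\amalg(T_0)^6$, or $X(\br)=T_2\amalg(T_0)^5$ is contractible and $X(\br)\sim0$.

(ii) If $g\equiv3\mod4$, then $X$ is chiral when $X(\br)=T_1\amalg(T_0)^9$, and when $X(\br)=T_1\amalg(T_0)^8$ is non-contractible and $X(\br)\sim0$.

(iii) If $g\equiv3\mod4$ and $g\ne3,7,11,19,35,59$, then all other $X$ are achiral.
\end{theorem}

We do not obtain the full answer for $g=7,11,19,35,59$. For each of $g=7,19,35,59$ at most five coarse classes are left undecided. Statement (iii) is false for $g=3$ and for $g=7$.

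\section{The orientation character of a real polarized K3 surface}\label{secchar}

\subsection{Known results about real polarized K3 surfaces}\label{known}
From now on $g$ is odd and $n=g-1$. Let $L=H^2(X(\bc),\bz)$, let $\varphi$ be the involution induced by the real structure, and let $P$ be the hyperplane class, $P^2=2n$. Denote by $L_+$ and $M$ the $(+1)$- and $(-1)$-eigenlattices of $\varphi$. They have signatures $(1,r-1)$ and $(2,20-r)$, and $P\in M$. A {\it root} is a vector of square $-2$, and $s_v$ is the reflection in $v$. Root lattices are negative definite.

For an even lattice $S$, let $A_S=S^*/S$, with its quadratic form $q$ modulo $2$ and bilinear form $b$ modulo $1$. We have $A_M\cong(\bz/2)^a$. Its {\it characteristic element} $z$ is defined by $b(z,x)\equiv q(x)\mod1$ for all $x$. Put $\delta=0$ if $z=0$, and $\delta=1$ otherwise. Put
$$
h=(22-r-a)/2,\qquad k=(r-a)/2=11-h-a.
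$$
Then $X(\br)=T_h\amalg(T_0)^k$, except that it is empty for $(r,a,\delta)=(10,10,0)$ and is $T_1\amalg T_1$ for $(10,8,0)$. Moreover, $X(\br)\sim0$ exactly when $\delta=0$. Put $\delta_P=0$ if $P/2\in M^*$, and $\delta_P=1$ otherwise. Then $X(\br)$ is contractible exactly when $\delta_P=0$. In that case $\eta\in A_M$ denotes the class of $P/2$, so $\eta\ne0$ and $q(\eta)=n/2$. See \cite{Nik79}, \cite{DIK}.

\begin{theorem}[\cite{Nik79}, Theorem 3.10.1; \cite{Nik05}, Sect.~2.2]\label{coarse}
Coarse classes correspond bijectively to isomorphism classes of their triples $(L,\varphi,P)$. For $r\le18$ the triple is determined by $r,a,\delta,n,\delta_P$ and, if $\delta_P=0$, by whether $\eta$ is characteristic.
\end{theorem}

We need only the following part of the answer for quartics.

\begin{theorem}[Kharlamov \cite{Kh84}; see also \cite{Po}]\label{quartic}
A non-singular real quartic whose real part is non-contractible and has at least five components is chiral.
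\end{theorem}

The following facts are from \cite{Nik79}, \S3. A non-degenerate 2-elementary form is determined by its dimension, $\delta$, and its signature modulo $8$. Its orthogonal group is transitive on the non-zero non-characteristic elements with a given value of $q$. An indefinite even 2-elementary lattice $S$ is determined by its signature and $A_S$, and $O(S)\to O(A_S)$ is onto. In particular, the primitive embedding of $M$ in $L$ is unique.

We write $\fu=A_{U(2)}$ and $\fv=A_{D_4}$, and $\la c\ra$ for the form on $\bz/2$ with value $c=\pm\frac12$ or $1$. The signature of $A_M$ is $4-2h-a$. Hence $a\ge2$ if $h=3$ or $4$, and so $k\le 6$ if $h\ge3$. If $h\le2$ and $\delta=1$, then
\begin{equation}\label{odd}
M=U^h\oplus\la2\ra^{2-h}\oplus\la-2\ra^j,\qquad j=9-k.
\end{equation}
If $h\le2$ and $\delta=0$, then $(r,a)$ is one of $(18,0)$, $(18,2)$, $(18,4)$, $(14,4)$, $(14,6)$, $(10,8)$, $(10,10)$.

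\begin{lemma}\label{embed}
Let $S$, $S'$ be even 2-elementary lattices, with $S'$ indefinite and each inertia index of $S'$ at least that of $S$. Let a subgroup $B\subset A_S$ be identified isometrically with a subgroup of $A_{S'}$, and suppose that
$$
\dim A_S+\dim A_{S'}-2\dim B\le\rk S'-\rk S.
$$
If equality holds, suppose also that the two characteristic elements are not identified, or that the signatures agree modulo $8$. Then there is a primitive embedding $S\subset S'$ with $(S^*\cap S'^*)/S=B$ which induces the given identification up to $O(A_{S'})$.
\end{lemma}

\begin{proof}
By \cite{Nik79}, Proposition 1.15.1, we only need the orthogonal complement to exist. Its discriminant form is $C^\perp/C$, where $C\subset A_S(-1)\oplus A_{S'}$ is the graph of the identification. The two sides of the inequality are the dimension of this form and the rank of the complement. For strict inequality apply \cite{Nik79}, Corollary 1.10.2. For equality take a unimodular lattice multiplied by $2$. It must be even only when $C$ contains the pair of characteristic elements.
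\end{proof}

\subsection{The criterion of chirality}
Let
$$
D=\{\bc\omega\subset P^\perp\otimes\bc\ |\ \omega^2=0,\ \omega\cdot\bar\omega>0\}.
$$
By the Torelli theorem and surjectivity of the period map, $D$ carries a family of polarized K3 surfaces $X_\omega$ with Du Val singularities (see \cite{Mo}, or \cite{AE}, \S2). The stabilizer $O(L,P)$ and complex conjugation act on the family. The reflection in a root orthogonal to $P$ and $\omega$ acts trivially on $X_\omega$.

The points $\omega=x+iy$ with $x\in L_+\otimes\br$, $y\in M\otimes\br$ form two copies of a product of two hyperbolic spaces, exchanged by $-\varphi$. Let $\Omega$ be one copy. Let $\Gamma$ be the group of elements of $O(L,P)$ which commute with $\varphi$ and preserve $\Omega$. We have an exact sequence
\begin{equation}\label{sequence}
1\to K\to\Gamma\to O(M,P)\to1,
\end{equation}
where $K$ consists of the isometries of $L_+$ which preserve its positive half-cone and are trivial on $A_{L_+}$. An element of $O(M,P)$ which is trivial on $A_M$ will be regarded as an element of $\Gamma$ acting on $L_+$ by the appropriate sign $\pm1$.

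The real linear systems $|P|$ form an $\br\bp^g$-bundle over the contractible space $\Omega$. The action of $\Gamma$ on its two orientations defines the {\it orientation character}
$$
w=w_P:\Gamma\to\{\pm1\}.
$$

Suppose that an involution $\gamma\in\Gamma$ fixes $\omega\in\Omega$. It has two eigenspaces in $H^0(X_\omega,P)$, and their dimensions are locally constant on its fixed set in $D$. If they are even, then $w(\gamma)=1$. If they are odd, then $w(\gamma)=-1$ unless conjugation exchanges the eigenspaces. An exchange is possible only for equal dimensions.

In particular, $w(s_v)=1$ for a root $v\perp P$ in $L_+$ or in $M$. Also,
\begin{equation}\label{four}
w(s_ts_{t'})=1\ \text{ if }\ t\in M\cap P^\perp,\ t'\in L_+,\ t^2=t'^2=-4,\ (t+t')/2\in L,
\end{equation}
because $s_ts_{t'}$ is the product of the reflections in the orthogonal roots $(t\pm t')/2$.

For a $\varphi$-invariant primitive hyperbolic 2-elementary sublattice $S\subset L$ containing $P$, let $\tau_S\in\Gamma$ be $1$ on $S$ and $-1$ on $S^\perp$.

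\begin{lemma}\label{ranktwo}
If $S\cong U$ or $U(2)$, then $w(\tau_S)=1$. For $n=4$ and for $n\equiv2\mod4$, this covers all $S$ of rank two.
\end{lemma}

\begin{proof}
We calculate on a surface with Picard lattice $S$. For $U(2)$ it is a double cover of $\bp^1\times\bp^1$, and $P$ has coprime bidegree $(p,q)$. The anti-invariant sections have even dimension $(p-1)(q-1)$.

For $U$ the surface is elliptic with section $s$ and fibre $f$. Here $P=ps+(p+q)f$ with $p\le q$ coprime and $pq=n$, so $p+q$ is odd. In Weierstrass coordinates the anti-invariant sections are spanned by $yx^i$, $2i+3\le p$, times binary forms of degree $p+q-6-4i$. Each $i$ contributes an even dimension.

The only other possibility is $\la2\ra\oplus\la-2\ra$. Then $n$ is a difference of coprime squares, so $8\,|\,n$.
\end{proof}

\begin{theorem}\label{criterion}
The surface $X$ is chiral if and only if $w$ is trivial.
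\end{theorem}

\begin{proof}
Let $\Omega'\subset\Omega$ be the set where $X_\omega$ is non-singular and $P$ is very ample. A rigid isotopy from $X$ to its mirror image gives a path in $\Omega'$ from its period $\omega$ to some $\gamma\omega$ with $w(\gamma)=-1$, and conversely.

By \cite{SD}, $\Omega\setminus\Omega'$ is the locally finite union of the subspaces orthogonal to the $v\in L$ with $(v^2,v\cdot P)=(-2,0)$, $(0,1)$ or $(0,2)$. Such a subspace has codimension one only if the projection of $v$ to $P^\perp$ is an eigenvector of $\varphi$. The reflection in this wall is then induced by $s_v$ or by $\tau_S$, where $S\cong U$ or $U(2)$ is the primitive closure of $\bz P+\bz v$. These elements lie in $\ker w$, and they generate a group transitive on the components of $\Omega'$. So any $\gamma\in\Gamma$ can be changed, keeping $w(\gamma)$, to preserve the component of $\omega$.
\end{proof}

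\subsection{Involutions which reverse the orientation}

\subsubsection{The case of symplectic involutions.}\label{sympl}
The invariant lattice of a symplectic involution $\iota$ of a K3 surface is $\Lambda=U^3\oplus E_8(2)$, with $A_\Lambda=\fu^4$ and $\Lambda^\perp=E_8(2)$. A primitive embedding $M\subset\Lambda$ therefore gives an element $\iota\in K$. Let $B=(M^*\cap\Lambda^*)/M$. By van Geemen and Sarti (\cite{GS}, Proposition 2.7), the eigenspaces of $\iota$ in $H^0(P)$ have dimensions
\begin{equation}\label{dims}
\begin{cases}
n/2+2,\ n/2&\text{if $\delta_P=0$ and $\eta\in B$,}\\
n/2+1,\ n/2+1&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{real}
Conjugation preserves these eigenspaces if (a) $P$ is a sum of vectors of $M$ with squares $\equiv2\mod4$, or if (b) $B^\perp\subset B$ in $A_M$.
\end{lemma}

\begin{proof}
At a general fixed point of $\iota$ in $\Omega$ the surface is non-singular, and the real structure $\sigma$ permutes the eight fixed points of $\iota$. For $x\in\Lambda$, lift $\iota$ to an involution of the topological line bundle of class $x$. Let $\epsilon_x$ be the function giving its signs at the eight points. It is defined up to a common sign and is multiplicative in $x$. For $x\in M$ we have $\epsilon_x\circ\sigma=\chi(x)\epsilon_x$ with a character $\chi$ of $M$. We must show that $\chi(P)=1$.

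(a) If $x^2\equiv2\mod4$, the Lefschetz number $\frac14\sum\epsilon_x$ is the trace of an involution on a virtual space of odd dimension $x^2/2+2$. It is not zero, so $\chi(x)=1$.

(b) For $x\in\Lambda$ the class of $(x-\varphi x)/2\in M^*$ lies in $B^\perp\subset B$. Thus $x-\varphi x\in2\Lambda^*=(1+\iota)L$, and $\epsilon_{x-\varphi x}$ is constant. Hence $\epsilon_x\circ\sigma=\pm\epsilon_x$ for all $x\in\Lambda$. Every function with an even number of minus signs is some $\epsilon_x$ (see the description of the cohomology of the quotient in \cite{GS}, \S1). So $\sigma$ fixes all eight points, and $\chi=1$.
\end{proof}

Let $h\le2$. By Lemma \ref{embed}, a subgroup $B\subset A_M$ occurs if it embeds in $\fu^4$ and $\dim B\ge a+h-3$, where equality is allowed for $\delta=1$ and for $r=10$. Every non-degenerate integer-valued form $V$ of dimension $\le6$ embeds in $\fu^4$, and so does $V\oplus\la1\ra$. In the case \eqref{odd} we have $a+h-3=j-1$. The integer-valued part $B_0$ of $\la-\frac12\ra^j$ occurs, since for $j=9$ it is $\fu^4$.

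{\bf The case $n\equiv0\mod4$.} Assume that $\delta_P=1$ or $h\le1$. We need $\eta\notin B$ when $\delta_P=0$.

For $\delta=1$ take $B=B_0$. If $\delta_P=0$, then up to $O(A_M)$ the element $\eta$ has a non-zero coordinate in a summand $\la\frac12\ra$. Condition (a) holds. For $\delta=0$, $a\le8$, take $B=A_M$ if $\delta_P=1$, and a hyperplane missing $\eta$ if $\delta_P=0$. Condition (b) holds.

For $(r,a,\delta)=(10,10,0)$ we have $M=U\oplus U(2)\oplus E_8(2)$, and necessarily $\delta_P=0$. Otherwise we could assume $P\in U$ by Theorem \ref{coarse}, and deform $X$ to an elliptic surface with $P=s+gf$. Its section, and so its base, has no real points. As $g$ is odd, $|P|$ would have no real points either. Now take $B\cong\fu^4$ missing $\eta$. Condition (a) holds, since $P=(P+x)-x$ with $x\in U$, $x^2=2$.

In all these cases \eqref{dims} and Lemma \ref{real} give $w(\iota)=-1$.

{\bf The case $n\equiv2\mod4$.} Assume that $\delta_P=0$. Now we need $\eta\in B$. For $\delta=0$ take $B=A_M$ if $a\le8$, and $B\cong\fu^4$ containing $\eta$ if $a=10$. Let $\delta=1$. If $j\le2$, take $B=\{0,\eta\}$. If $j\ge3$ and $\eta$ is not characteristic, then $\eta\in B_0$ up to $O(A_M)$. If $\eta$ is characteristic, take $B=\{0,\eta\}\oplus V$ with $V$ as above of dimension $\min(6,a-2)$. Again $w(\iota)=-1$.

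\subsubsection{The case of double del Pezzo surfaces of degree five.}\label{dp5}
Put $S_l=\la2\ra\oplus\la-2\ra^l$. For $l=4,5$, a K3 surface with Picard lattice $S_l$ is a double cover of a del Pezzo surface $Y$ of degree $9-l$. Let $P$ be the pull-back of a primitive nef class $E$ with $E^2=n$. The eigenspaces of $\tau_{S_l}$ are $H^0(E)$ and $H^0(E+K_Y)$. The second is smaller and has dimension $p_a(E)$. Hence
$$
w(\tau_{S_l})=(-1)^{p_a(E)}.
$$

Let $l=4$, so that $Y$ is $\bp^1\times\bp^1$ blown up in three points. The class $E=(p,q;m_1,m_2,m_3)$ is nef if $0\le m_i\le\min(p,q)$ and $\sum m_i\le p+q$. In the following table $q\ge3$ is odd, except in the last line, where $q\ge2$ is even.
$$
\begin{array}{c|c|c|l}
E&n&p_a(E)&\text{class of $n$}\\ \hline
(2,q;2,0,0)&4q-4&q-2&0\bmod8\\
(4,q;2,0,0)&8q-4&3q-4&4\bmod16\\
(4,q;2,2,2)&8q-12&3q-6&12\bmod16\\
(4,q;2,1,1)&8q-6&3q-4&2\bmod16\\
(8,q;2,1,1)&16q-6&7q-8&10\bmod32\\
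(8,q;3,3,2)&16q-22&7q-14&26\bmod32\\
(2,q;1,1,0)&4q-2&q-1&6\bmod8
\end{array}
$$
It gives a primitive nef class of odd genus for every even $n\ne2,4,10$. Let $\xi\in A_{S_4}$ be half of its pull-back. Up to $O(A_{S_4})$ it is any non-zero element with $q(\xi)=n/2$.

By Theorem \ref{coarse}, it remains to embed $S_4$ in $M$ so that this class has the invariants of $P$. Lemma \ref{embed} requires a common subgroup $B$ with $\dim B\ge5-h$. Equality is allowed if $B$ misses the characteristic element of $A_{S_4}$, and all our choices do. We need $\xi\notin B$ if $\delta_P=1$, and we need $\xi$ identified with $\eta$ if $\delta_P=0$. Note that every non-degenerate form of dimension $\le3$ is a summand of $A_{S_4}$, and that the integer-valued part of $A_{S_4}$ is $\fu\oplus\fv$.

{\bf The case $\delta_P=0$.} For $h\ge3$ take any non-degenerate plane containing $\eta$. Let $h=2$ and $q(\eta)=0$. If $\delta=0$, take $B\cong\fu\oplus\fv$ containing $\eta$. If $\delta=1$, then $\eta$ is the sum of four or eight basis elements of $\la-\frac12\ra^j$. Replacing five of the eight by their sum, we find $B\cong\la-\frac12\ra^4$ containing $\eta$.

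{\bf The case $\delta_P=1$, $k\le6$.} Here $h\ge1$. Take $B=0$ for $h\ge5$, and a non-degenerate plane for $h=3,4$. For $h=2$ take $\la-\frac12\ra^3$ if $\delta=1$, and $\fu\oplus\la1\ra$ if $\delta=0$. For $h=1$ we have $\delta=1$: the type $(10,10,0)$ was excluded above, and in $M=U(2)^2\oplus D_4$ every vector with square divisible by $4$ lies in $2M^*$. Take $B=\la\frac12\ra\oplus\la-\frac12\ra^3$. In each case both values $q=0,1$ occur in $A_{S_4}\setminus B$.

\subsubsection{The case of double del Pezzo surfaces of degree four.}
Let $n=4$, $l=5$ and $E=-K_Y$, which has genus one. Now $\xi$ is the characteristic element of $A_{S_5}$, and we need $\dim B\ge6-h$. The summand $A_{S_4}\subset A_{S_5}$ misses $\xi$. For $d\le3$, every non-degenerate form of dimension $\ge d$ has a $d$-dimensional subspace which embeds in $A_{S_4}$. (For $d=3$ take a non-degenerate subspace or $\fu\oplus\la1\ra$.) This settles the case $\delta_P=1$, $h\ge3$, $k\le5$, where $a\ge6-h$. For $h\ge3$, $k=6$ we have $(r,a,\delta)=(14,2,0)$ and $A_M=\fv$, so $\delta_P=1$.

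Let $\delta_P=0$ and $h\ge2$. If $\eta$ is not characteristic, write $A_M=\fu\oplus V$, where $\eta,\eta'$ is an isotropic basis of $\fu$. Choose $V_1\subset V$ of dimension $\max(0,5-h)$ and embed it in $A_{S_4}$. Then
$$
\eta\mapsto\xi,\qquad x+2q(x)\eta'\mapsto x\quad(x\in V_1)
$$
is the required isometry. Such a $V_1$ exists unless $h\le4$ and $h+a\le6$. In that range the signature $4-2h-a$ of $V$ allows only $h=2$, $V=\fv$, that is, $(r,a,\delta)=(14,4,0)$.

If $\eta$ is characteristic, write $A_M=\la\frac12\ra\oplus\la-\frac12\ra\oplus V$ with $V$ integer-valued. The form $A_{S_5}$ has the same shape with $\fu\oplus\fv$ in place of $V$. This gives $B$ of dimension $\min(a,5)$. If $a=2$, the signature forces $h\ge5$. So $\dim B>6-h$ except for $(h,a)=(2,4)$, and there equality holds and the signatures agree.

Collecting the three cases, we have proved

\begin{theorem}\label{achiral}
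The surface $X$ is achiral in each of the following cases:

(i) $n\equiv0\mod4$, unless $n=4$ and $(r,a,\delta,\delta_P)=(14,2,0,1)$ or $(14,4,0,0)$;

(ii) $n\equiv2\mod4$, $n\ne2,10$, and either $\delta_P=0$ or $k\le6$.
\end{theorem}

\section{Chiral K3 surfaces of degree eight}\label{seceight}

Here we consider the two classes excluded in Theorem \ref{achiral}(i). In the first, $M=U^2\oplus D_4$ and $P=(1,4)\in U$. In the second, $M=U\oplus U(2)\oplus D_4$ and $P=(1,2)\in U(2)$. In both, the complement of $P$ in $M$ is
$$
R=U\oplus D_4\oplus\bz e,\qquad e^2=-8.
$$
The group $O(M,P)$ is the stabilizer in $O(R)$ of $e/8\in A_R$ in the first case, and of $e/4$ in the second.

We find generators of $O(R)$ as in Vinberg's method \cite{Vi}. Write the vectors of $R$ as $(p,q;d;j)$, with $d\in\bz^4$ of even sum and with square $2pq-|d|^2-8j^2$. Put $f=(0,1;0;0)$ at infinity of the upper half-space. The boundary is $\br^4\times\br$ with the metric $|d|^2+8t^2$. The mirror of a vector $v$ with $p>0$ has centre $(d/p,j/p)$ and squared radius $-v^2/p^2$.

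The stabilizer of $f$ is the affine Weyl group of type $\widetilde F_4\times\widetilde A_1$. It is generated by the reflections in three roots, in $e$ and $e+4f$, and in
$$
t_1=(0,0;(0,0,0,-2);0),\qquad t_2=(0,0;(-1,1,1,1);0).
$$
Its fundamental domain is the product of $0\le t\le\frac12$ and the simplex with vertices
$$
0,\quad d_0=(1,0,0,0),\quad\tfrac12(1,1,0,0),\quad\tfrac13(2,1,1,0),\quad\tfrac14(3,1,1,1).
$$
The root $(1,-1;0;0)$ and the vector $t_3=(2,2;2d_0;1)$ of square $-4$ define reflections of $R$. Their mirrors lie over the balls
$$
|d|^2+8t^2\le2,\qquad|d-d_0|^2+8(\tfrac12-t)^2\le1.
$$
On the simplex $|d|^2\le d\cdot d_0$, so the sum of the left sides is at most $3$ on the fundamental domain. Thus each of its points is interior to one of the balls, except for $(0,\frac12)$. This point corresponds to $(2,2;0;1)\in2R^*$, which is not in the orbit of $f$. Consequently our nine reflections can decrease the coordinate $p>0$ of any vector of that orbit. Together with $-1$ they generate $O(R)$.

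The reflections in $e$ and $e+4f$ act as $-1$ on $A_R$. Let $W_1$ be generated by the reflections in roots and by the conjugates of $-s_e$ and $-s_{e+4f}$. It is trivial on $A_R$. The generators of the last two kinds are involutions $\tau_S$ with $\rk S=2$. By Lemma \ref{ranktwo}, $w(W_1)=1$.

Since $t_1\cdot t_2=t_2\cdot t_3=2$ and $t_1\cdot t_3=0$, the $s_{t_i}$ generate a symmetric group $\mathfrak S_4$, and $O(R)=\pm W_1\mathfrak S_4$. All the $s_{t_i}$ fix $e/4\in A_R$. The maximal subgroup $\mathfrak S_3=\la s_{t_1},s_{t_2}\ra$ fixes $e/8$, while $s_{t_3}(e/8)\ne\pm e/8$. So $O(M,P)=W_1\mathfrak S_3$ in the first case, and $W_1\mathfrak S_4$ in the second.

The $t_i$ which occur lie in $2M^*$. The lattice $L_+$ is $U\oplus E_8\oplus D_4$ or $U\oplus D_8\oplus D_4$ respectively. By transitivity, every element of $A_{L_+}$ with $q=1$ is half of a vector of square $-4$. By \eqref{four}, each of these $s_{t_i}$ has a lift in $\ker w$.

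It remains to consider $K$. Its quotient by the group generated by reflections in roots is the group of symplectic automorphisms of a very general K3 surface with Picard lattice $L_+$. By Kond\=o \cite{Ko}, the full automorphism group of this surface is $\bz/2$ in the first case and $(\bz/2)^2$ in the second. So the quotient is trivial in the first case. In the second it is generated by the involution $\iota$ of Sect.~\ref{sympl} with $B=A_M$, and $w(\iota)=1$ by \eqref{dims}. Hence $w$ is trivial, and we have proved

\begin{theorem}\label{eight}
If $n=4$ and $(r,a,\delta,\delta_P)=(14,2,0,1)$ or $(14,4,0,0)$, then $X$ is chiral.
\end{theorem}

\section{K3 surfaces of degree four modulo eight}\label{secthree}

Now $n\equiv2\mod4$. By Theorem \ref{achiral}, we have to consider $\delta_P=1$ and $k\ge7$, that is,
\begin{equation}\label{seven}
\begin{split}
(r,a,\delta)={}&(19,1,1),\ (18,2,0),\ (18,0,0),\ (18,2,1),\\
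&(17,1,1),\ (17,3,1),\ (16,2,1).
\end{split}
\end{equation}

\subsection{Dependence on the polarization modulo four}
The word {\it Real} is used in the sense of Atiyah \cite{At}.

\begin{lemma}\label{periodic}
Let $Z$ be a closed $4$-manifold with an involution having two-dimensional fixed set, and with a Real $\mathrm{spin}^c$ structure. Let $\mathcal L_H$, $H\in M$, be the line bundles associated with a Real principal torus bundle on $Z$. Suppose that all the twisted real Dirac operators $\partial_H$ have even index.

Then the lines $\det\partial_H$ have orientations with the following property. For every automorphism $\theta$ of these data, acting on $M$ by some $\gamma$, the sign $c(\theta,H)$ of the map $\det\partial_H\to\det\partial_{\gamma H}$ depends only on $\theta$ and on $H$ modulo $4M$.
\end{lemma}

\begin{proof}
The pairs formed by an element $\sum n_H[H]$ of the group ring $\bz[M]$ and an orientation of $\bigotimes(\det\partial_H)^{n_H}$ form an extension of $\bz[M]$ by $\pm1$. It is an abelian group: the indices are even, so reordering the factors gives no signs. A choice of orientations is the same as a splitting.

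Let $I$ be the augmentation ideal. We first construct an invariant splitting over $I^4$. Real torus bundles are classified by $(\bc\bp^\infty)^{\rk M}$ with complex conjugation. Let $Y$ be the union of its standard cells of complex dimension $\le3$. The other cells have dimension $\ge8$ and fixed sets of dimension $\ge4$. Hence equivariant maps from $Z$, $Z\times[0,1]$ and $Y$ can be pushed into $Y$, relative to subcomplexes already mapped there. Choose a classifying map $Z\to Y$.

By the Thom isomorphism \cite{At}, $KR^*(Y)$ is a free $KO^*(\mathrm{pt})$-module, with $KR^0(Y)=\bz[M]/I^4$ and $KR^{-1}(Y)=KR^0(Y)\otimes\bz/2$. So the virtual bundle defined by an element of $I^4$ has a stable trivialization on $Y$. Its pull-back to $Z$ orients the determinant line. Two trivializations differ by an element of $KR^{-1}(Y)$, which is represented by the automorphism $-1$ of a sum of the line bundles. This preserves the orientation, as the indices are even. We get a well-defined additive splitting over $I^4$. It is $\theta$-invariant, because $\gamma$ is realized by a map $Y\to Y$, and the two resulting maps $Z\to Y$ are joined by a homotopy which induces the given isomorphism of bundles.

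The group $\bz[M]/I^4$ is free, so the splitting extends to $\bz[M]$. Then $c(\theta,\cdot)$ is a character of $\bz[M]$ trivial on $I^4+2\bz[M]$. This ideal contains $[H+4H']-[H]$, which is congruent to $[H]([H']-1)^4$ modulo $2$.
\end{proof}

Identify $U^2$ with the integral matrices $H=(H_{ij})$ of size two, where $H\cdot H=2\det H$. Its isometries of determinant one are the maps
$$
(\alpha,\beta):H\mapsto\alpha H\beta^{-1},\qquad\alpha,\beta\in GL_2(\bz),\quad\det\alpha=\det\beta.
$$
For the first four types in \eqref{seven} we regard $M$ as a sublattice of $U^2$. In order, it is the complement of a root, the lattice $\{2\,|\,H_{21}\}$, the whole $U^2$, and the lattice $\{H_{12}\equiv H_{21}\bmod2\}$. For the last three we may assume $P=P_n=\diag(1,n)$ by Theorem \ref{coarse}.

Let $\D$ be the space of positive planes in $M\otimes\br$. Let $\D^\circ$ be the complement of the codimension two subspaces $\D_v$ of planes orthogonal to roots $v\in M$. Let $G$ be a group of pairs $(\alpha,\beta)$ which preserve $M$, are trivial on $A_M$, and fix $P$ modulo $4M$.

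\begin{lemma}\label{psi}
There is a character $\psi$ of the orbifold fundamental group of $\D^\circ/G$ with the following properties.

(a) On a small loop around $\D_v$, it is $-1$ exactly when $v\cdot P\equiv2\mod4$.

(b) Let $P'\equiv P\mod4M$ be primitive of positive square, and let $\gamma\in G$ fix $P'$. Join a plane containing $P'$ to its $\gamma$-image through such planes, and push the path slightly into $\D^\circ$. On this loop $\psi$ equals $w_{P'}(\gamma)$.

Moreover, $w_P=w_{P'}$ on $K$.
\end{lemma}

\begin{proof}
Fix a very general $x\in L_+\otimes\br$ with $x^2=1$. A positively oriented orthonormal basis $(\kappa,y)$ of a plane in $\D^\circ$ defines a marked real K3 surface with period $x+iy$ and K\"ahler class $\kappa$. An element $\gamma\in G$, extended by $\pm1$ on $L_+$, acts on this family by $(\kappa,y)\mapsto(\gamma\kappa,\pm\gamma y)$, with the sign that keeps the orientation. Since $X(\br)\ne\emptyset$ and $H^1(X(\bc),\bz)=0$, each $H\in M$ defines a unique Real line bundle, whose automorphisms are homotopic to $\pm1$. Its index is $\det H+2$.

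To make all indices even, we add the torus $T=\br^2/\bz^2\times\br^2/\bz^2$ with the involution $(1,-1)$. Define $\mathcal L_H$ on $T$ by the functions $f(s,t)$ which are periodic in $t$ and satisfy $f(s+m,t)=\exp(2\pi i\,m^THt)f(s,t)$ for $m\in\bz^2$. Its index is $\pm\det H$, and the pairs $(\alpha,\beta)$ act on $T$ and on these bundles. Suppose that $(\alpha,\beta)$ fixes a primitive $H$ with $\det H\equiv2\mod4$. Fourier expansion in $t$ splits $\partial_H$ into copies of one real operator on $\br^2$, indexed by the cyclic group $\bz^2/H^T\bz^2$. The pair acts in the same way on all copies and permutes them by a group automorphism. The number of copies is even. The permutation is even too, since the group is the product of $\bz/2$ and a group of odd order. So $(\alpha,\beta)$ preserves the orientation of $\det\partial_H$ on $T$.

Apply Lemma \ref{periodic} to $Z=X(\bc)\amalg T$. A loop in the space of bases modulo $G$ gives an automorphism $\theta$: the monodromy on $X(\bc)$, and $(\alpha,\beta)$ on $T$. Put $\psi=c(\theta,P)$. The choices of signs in the lifts to the bundles do not matter, as $P$ has even index on each component. Since $G$ fixes $P$ modulo $4M$, this is a character. Rotating a basis in its plane keeps the Ricci-flat metric and the involution, so it has trivial monodromy. Thus $\psi$ descends from bases to planes.

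In (b) we have $\psi=c(\theta,P')$, and the torus contributes $+1$. Choose bases with $y\perp P'$ and with $\kappa$ almost proportional to $P'$. Then $P'$ is nef and big along the path, and the determinant line on the K3 surface is $\det H^0(P')$. This gives (b).

For (a), let $m=v\cdot P\ge0$. At a general point of $\D_v$ choose a basis with $y\perp P$. Vary $y$ in $P^\perp$, with $t=y\cdot v$ as parameter. The loop is formed by two real families over a $t$-interval, glued at the ends. Their complexifications differ by the flop of a $(-1,-1)$-curve of class $\pm v$. On the common blow-up, the two pull-backs of $P$ differ by $m$ times the exceptional quadric. So the isomorphism of the determinants of cohomology for $t\ne0$ has order
$$
\pm\sum_{j=1}^m\chi\bigl(\bp^1\times\bp^1,\mathcal O(m-j,-j)\bigr)=\mp\frac{m^3-m}6
$$
at $t=0$. This is odd exactly for $m\equiv2\mod4$.

Finally, let $\gamma\in K$. Multiplying by reflections in roots, we may assume that it preserves the Weyl chamber of $x$. Move $x$ to $\gamma x$ in this chamber, keeping a general basis $(\kappa,y)$ fixed. The free homotopy class of this loop does not depend on the basis, because $\D^\circ$ is connected and the roots outside $L_+\cup M$ remove subsets of codimension three. Let $\theta$ be its monodromy, extended by the identity on $T$. Then $w_P(\gamma)=c(\theta,P)=c(\theta,P')=w_{P'}(\gamma)$.
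\end{proof}

\subsection{The types which are chiral in every degree}

\subsubsection{The case $(r,a,\delta)=(19,1,1)$.}
Here $M=U\oplus\la2\ra$ is the lattice of binary forms $[p_1,p_2,p_3]=p_1x^2+2p_2xy+p_3y^2$, with square $2(p_2^2-p_1p_3)$. We have $O(M)=\{\pm1\}\times PGL_2(\bz)$, and every element extends to an isometry of $U^2$ of determinant one. As $n\equiv2\mod4$, the form $P$ takes an odd value. Applying $O(M)$, we may assume
$$
P\equiv P'=[1,0,-2]\mod4M.
$$
By Theorem \ref{quartic}, $w_{P'}$ is trivial. So $w_P$ is trivial on $K$.

Let $G$ be the whole stabilizer of $P$ modulo $4M$. For a root $v$ we have $v\cdot P\equiv2v_1-v_3\mod4$. If $v_3$ is even, then $v_1v_3=v_2^2+1\equiv2\mod8$, and $4\,|\,v\cdot P$. Thus $\psi$ is a character of $G$.

The image of $G$ in $O(M)$ consists of the substitutions $\mat pbcd$ with $b\equiv2c\mod4$, followed by multiplication by $(-1)^c$. These matrices form a subgroup of index six in $PGL_2(\bz)$. It is generated by
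$$
\rho_1=\mat100{-1},\qquad\rho_2=\mat12{-1}{-1},\qquad\rho_3=\mat140{-1},
$$
since these pair the sides of the ideal triangle $(-2,0,\infty)$, which has the right area. The first two generators fix $P'$, so $\psi(\rho_1)=\psi(\rho_2)=1$.

On the class $P+4M$ consider the parity of $(p_1+p_2-1)/4$. The generators change $p_1+p_2$ by $-2p_2$, by $-4p_1+4p_2-2p_3$ and by $4p_1-2p_2$ respectively. So this parity is kept by $\rho_1,\rho_2$ and is changed by $\rho_3$. A word which fixes $P$ therefore contains $\rho_3$ an even number of times. By Lemma \ref{psi}(b) and \eqref{sequence}, $w_P$ is trivial.

\subsubsection{The case $(r,a,\delta)=(18,2,0)$.}
We begin with two remarks valid for all three types with $r=18$. Put $n'=n/2$ and $\widetilde\beta=P_2\beta P_2^{-1}$. The pair $(\alpha,\beta)$ sends $P_2$ to $uP_2$, where $u=\alpha\widetilde\beta^{-1}$. The pairs in $SL_2(\bz)^2$ which fix $P_n$ are given by
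\begin{equation}\label{pairs}
\alpha=\mat pb{nc}d,\qquad\widetilde\beta=\mat p{n'b}{2c}d,\qquad u=\mat{1+(n-2)bc}{(1-n')pb}{(n-2)cd}*.
\end{equation}
Next, the pair $\rho$ with $\alpha=\beta=\diag(1,-1)$ is an involution $\tau_S$ with $\rk S=2$. If a pair $\gamma$ in \eqref{pairs} preserves $M$ and has $p=d=1$, then $\rho\gamma$ is such an involution too. Lemma \ref{ranktwo} gives
\begin{equation}\label{unip}
w(\gamma)=1\quad\text{if }p=d=1.
\end{equation}

Now let $M=\{2\,|\,H_{21}\}=U\oplus U(2)$. Comparison with $P_2$ shows that $w$ is trivial on $K$. The group $O(A_M)\cong\bz/2$ is generated by the reflection in a vector of square $-4$ of $U(2)$. Since $L_+=U(2)\oplus E_8^2$, this reflection has a lift in $\ker w$ by \eqref{four}.

An isometry trivial on $A_M$ extends to $U^2$. If its determinant is one, it is a pair of matrices with even lower left entries, and it keeps the parities of $H_{11},H_{22}$. Otherwise it is the product of such a pair and the reflection which exchanges $H_{11},H_{22}$, and it cannot fix $P$. As $w(\rho)=1$, we are left with the pairs \eqref{pairs} with $c$ even.

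Let $\Delta_4\subset\Gamma_0(4)$ be the normal subgroup given by $u_{11}\equiv1\mod4$, $2\,|\,u_{12}$, $8\,|\,u_{21}$. Take for $G$ the pairs with $\alpha\in\Gamma_0(4)$ and $u\in\Delta_4$. All roots of $M$ have odd product with $P$, so $\psi$ is a character of $G$. By Theorem \ref{quartic} it is trivial when $u=1$. Hence $\psi=\chi(u)$, where $\chi$ is a character of $\Delta_4$ invariant under conjugation by $\Gamma_0(4)$.

The group $\Delta_4$ is conjugate to $\Gamma(4)$, which is free of genus zero. So it is generated by three $\Gamma_0(4)$-classes of unipotent elements, one for each cusp of $\Gamma_0(4)$. The parities of $(u_{11}-1)/4$, $u_{12}/2$ and $u_{21}/8$ are three independent invariant characters, and therefore they generate all of them. By \eqref{unip} for $n=6$, the character $\chi$ is trivial on $\mat1{-2}01$ and $\mat1081$. So it depends only on $u_{11}$ modulo $8$. For the pairs \eqref{pairs} with $c$ even, $u_{11}\equiv1\mod8$. Thus $w$ is trivial.

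The two cases together give

\begin{theorem}\label{always}
If $n\equiv2\mod4$, $\delta_P=1$ and $(r,a,\delta)=(19,1,1)$ or $(18,2,0)$, then $X$ is chiral.
\end{theorem}

\subsection{The remaining five types}

\subsubsection{The cases $(r,a,\delta)=(18,0,0)$ and $(18,2,1)$.}
Consider the function
$$
F(\tau)=8e^{\pi i\tau}\prod_{j\ge1}(1+e^{2\pi ij\tau})^{12}
$$
on the upper half-plane. In terms of Dedekind's function it is $8(\eta(2\tau)/\eta(\tau))^{12}$. Its square is a Hauptmodul for $\Gamma_0(2)$, and $F(-1/(2\tau))=1/F(\tau)$. Let $\ell$ be the branch of $\arg F$ which vanishes on the imaginary axis. For $\alpha\in\Gamma_0(2)$ we have $\ell(\alpha\tau)=\ell(\tau)+\pi\lambda(\alpha)$. Here $\lambda$ is the homomorphism to $\bz$ with value $1$ on $J=\mat1101$ and on $J'=\mat1021$. Thus $\lambda(\alpha)\equiv\alpha_{12}+\alpha_{21}/2\mod2$. Since $\eta^6$ is a modular form for $\Gamma(4)$,
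\begin{equation}\label{lambda}
4\,|\,\lambda(\alpha)\quad\text{if }4\,|\,\alpha_{12}\text{ and }8\,|\,\alpha_{21}.
\end{equation}

The space $\D$ is the product of two upper half-planes, where $(\tau_1,\tau_2)$ is the plane of matrices sending $\tau_2$ to $\tau_1$. This plane contains $P_n$ if $\tau_2=n\tau_1$, and it is orthogonal to a root $v$ if $\tau_1=v\bar\tau_2$. Put
$$
\Psi(\tau_1,\tau_2)=1+F(\tau_1)\overline{F(\tau_2/2)}.
$$
It vanishes when $F(\tau_1)=-F(1/\bar\tau_2)$, that is, on the $\D_v$ with $v=\alpha\mat0110$, $\alpha\in\Gamma_0(2)$ and $\lambda(\alpha)$ odd. Since $v\cdot P=v_{22}+nv_{11}$, these are exactly the roots with $v\cdot P\equiv2\mod4$, in either of our two lattices. The winding number of $\Psi$ around each such $\D_v$ is $\pm1$. In particular, $\Psi(\tau,n\tau)$ has no zeros. For a pair $\gamma$ in \eqref{pairs}, let $\nu(\gamma)$ be its winding number along a path from $\tau$ to $\alpha\tau$.

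\begin{lemma}\label{formula}
If $b$ and $c$ are even, then $w(\gamma)=(-1)^{\nu(\gamma)}$.
\end{lemma}

\begin{proof}
Let $\Theta\subset\Gamma_0(2)$ be the subgroup where $\lambda$ is even. Let $\Delta\subset\Theta$ be given by $u_{11}\equiv1\mod4$, $2\,|\,u_{12}$, $4\,|\,u_{21}$, and let $\Delta'\subset\Delta$ be given by $u_{12}/2\equiv u_{21}/4\mod2$. The pairs with $\alpha\in\Theta$ and $u\in\Delta'$ form a group $G$ to which Lemma \ref{psi} applies for both lattices, and $\Psi$ is $G$-invariant. Multiply $\psi$ by $-1$ raised to the winding number of $\Psi$. By Lemma \ref{psi}(a), the product is a character of $G$. It is trivial when $u=1$, by Theorem \ref{quartic} and because $\Psi(\tau,2\tau)>0$. So it equals $\chi(u)$ for a $\Theta$-invariant character $\chi$ of $\Delta'$.

Take $n=6$, $p=d=1$ and $(b,c)=(2,0)$ or $(0,2)$. Then $w=1$ by \eqref{unip}. Calculating near the fixed cusp gives $\nu=0$ and $\nu=(6-2)/2=2$ respectively. Hence $\chi(J^4)=\chi(J'^4)=1$.

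The group $\Delta$ is free of genus zero with four cusps. It is generated by four elements with product one, each $\Theta$-conjugate to $J^{\pm2}$ or $J'^{\pm2}$, and $\Delta'$ consists of the words of even length. The quotient of $\Delta$ by the squares of these generators is $\bz^2\rtimes\bz/2$, and $\chi$ factors through $\bz^2/2\bz^2$. So $\chi$ is trivial on the kernel of $\Delta\to H_1(\Delta,\bz/2)=(\bz/2)^3$. This kernel is given by $u_{11}\equiv1\mod8$, $4\,|\,u_{12}$, $8\,|\,u_{21}$. It contains the matrix $u$ of \eqref{pairs} when $b,c$ are even.
\end{proof}

\begin{lemma}\label{witness}
Let $d>1$ be odd and prime to $n$, with $d(d-2)<n$. Put $C=-n/64\in\bz/d$. Suppose that for some unit $x$ the residue $x+C/x$ lies in the interval $(d/4,3d/4)$. Then $w(\gamma)=-1$ for some pair \eqref{pairs} with $b,c$ even. The same conclusion holds for $n=30$.
\end{lemma}

\begin{proof}
Choose a pair \eqref{pairs} with this $d$, with $b,c$ divisible by $4$, and with $n'b/4\equiv x\mod d$. Then $t=n'(b+c)/4\equiv x+C/x\mod d$. Put $z=b/d=\alpha(0)$.

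Take the branch of $\arg\Psi(\tau,n\tau)$ which vanishes on the imaginary axis. Near the cusp $z$ both $F(\tau)$ and $F(n'\tau)$ tend to infinity. So there
$$
\arg\Psi(\tau,n\tau)=\ell(\tau)-\ell(n'\tau)-2\pi\mu+o(1)
$$
for an integer $\mu$. Putting $\tau=\alpha(iy)$ with $y\to0$ gives $\nu(\gamma)=(\lambda(\alpha)-\lambda(\widetilde\beta))/2-\mu$. By \eqref{lambda}, $\nu(\gamma)\equiv\mu\mod2$.

The integer $\mu$ is found by following $\Psi(z+iy_1,nz+iy_2)$ along the ray $y_2=ny_1$ from infinity to zero. We claim that this function has no zeros for $y_2\ge ny_1$. Suppose that a root $v$ gives a zero. Then $v_{22}$ is even, so $v_{21}\ne0$. Put
$$
e_1=v_{21}z-v_{11},\qquad e_2=v_{21}nz+v_{22},\qquad m=v\cdot P=e_2-ne_1.
$$
The equation $\tau_1=v\bar\tau_2$ reads $(e_1+iv_{21}y_1)(e_2-iv_{21}y_2)=1$. Hence $e_2=e_1y_2/y_1$ and $e_1e_2<1$. As $m\equiv2\mod4$, after changing the sign of $v$ we have $e_1\ge1/d$ and $m\ge2$. Therefore
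\begin{equation}\label{zero}
1>e_1e_2=ne_1^2+me_1\ge(n+2d)/d^2,
\end{equation}
contrary to the assumption.

Thus we may use any ray $y_2=2Qy_1$ with $Q$ large. The transformation law of $F$ gives
$$
\log|F(z+iy)|=\frac\pi{2d^2y}-\pi y+O(1),\qquad\lim_{y\to0}\ell(z+iy)=\pi\lambda(\alpha)-\frac{\pi n'c}d,
$$
and the first formula also holds with $n'z$ in place of $z$. So on this ray $|\Psi-1|=1$ only for $y_1$ of order $Q^{-1/2}$. In that range $y_1$ is small and $y_2$ is large. There the argument $\ell(z+iy_1)-\ell(n'z+iQy_1)$ of $\Psi-1$ is uniformly close to
$$
\pi\lambda(\alpha)-\pi n'c/d-\pi n'z=\pi\lambda(\alpha)-4\pi t/d.
$$
Hence $\mu$ is the integer nearest to $\lambda(\alpha)/2-2t/d$. It is odd exactly when the residue of $t$ lies in $(d/4,3d/4)$. Lemma \ref{formula} gives the first statement.

For $n=30$ take $d=7$ and $b=8$. Then $t\equiv1\mod7$, so the steep rays give an even integer. By \eqref{zero}, a zero with $y_2\ge ny_1$ has $e_1=1/7$ and $m=2$. Since $\det v=-1$, the entry $v_{21}$ divides $49(1-e_1e_2)=5$. Also $v_{21}\equiv1\mod7$. So there is exactly one zero, given by $v=\mat1{-27}1{-28}$, with $y_2=44y_1$. It corresponds to a transversal intersection of two geodesics, and so has local degree $\pm1$. Therefore $\mu$ is odd.
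\end{proof}

Let us see when the condition on $x+C/x$ holds. It suffices that $n+m^2$ be a square modulo $d$ for some $m\equiv2\mod4$ with $0<m<d$. Indeed, for $t=(2d+m)/4$ the equation $x^2-tx+C=0$ has discriminant $(n+m^2)/16$. This gives the following admissible values of $d$.
$$
\begin{array}{c|l|c}
d&\text{condition on $n$}&n>\\ \hline
3&n\equiv2\bmod3&3\\
5&n\equiv1,2\bmod5&15\\
7&n\not\equiv0,2\bmod7&35\\
9&n\equiv1\bmod3&63\\
11&n\not\equiv0\bmod11&99\\
13&n\not\equiv0,11\bmod13&143
\end{array}
$$

The condition also holds for every prime $d\ge17$ not dividing $n$. Suppose not. Then all values of $x+C/x$ lie in the set $I$ of residues of the integers in $(-d/4,d/4)$. The set of values is symmetric. It has $(d+1)/2$ elements if $C$ is a square, and $(d-1)/2$ otherwise. So together with $0$ it equals $I$, and $C$ can be a square only for $d\equiv1\mod4$. Modulo $d$, the power sums of $I$ are
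$$
\Sigma_2=(-1)^{(d+1)/2}/32,\qquad\Sigma_4=-5\Sigma_2/16.
$$
On the other hand, $\sum_x(x+C/x)^2=-2C$ and $\sum_x(x+C/x)^4=-6C^2$. Each value is taken twice, except for $\pm2\sqrt C$. For a non-square $C$ we get $\Sigma_4=-3\Sigma_2^2$, so $d=7$ or $13$. For a square $C$ we get $9\Sigma_4=13\Sigma_2^2$, so $d\,|\,77$. Both are impossible.

For $n<99$ the table covers all $n\equiv2\mod4$ except $2,6,10,18,30,34,58$. For $n>99$ the values $d=3,9,11$ cover all $n$ not divisible by $66$, and $d=13$ covers $198$. If $66\,|\,n$ and $n\ge330$, take the least prime $d\ge17$ not dividing $n$. Then $d(d-2)<n$. This is clear for $d=17$. Otherwise $n$ is at least $66$ times the product of the primes in $[17,d)$, and Bertrand's postulate applies. Together with the case $n=30$, this shows that $w$ is non-trivial for all $n\ne2,6,10,18,34,58$.

\subsubsection{The cases $(r,a,\delta)=(17,1,1)$, $(17,3,1)$ and $(16,2,1)$.}
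By \eqref{odd} and Theorem \ref{coarse}, here $M=M'\oplus\bz v$ with $v$ a root and $P\in M'$. The involution $\varphi'=\varphi s_v$ has type $(18,0,0)$, $(18,2,1)$ or $(17,1,1)$ respectively. Take $\gamma$ with $w(\gamma)=-1$ for $\varphi'$ which is the identity on $M'^\perp$, as the elements found above are. It commutes with $\varphi$ too. The real period spaces of $\varphi$ and $\varphi'$ meet in a non-empty $\gamma$-invariant wall $v^\perp$. Over this wall the two real structures on $X_\omega$ coincide, because $s_v$ acts trivially. So $w(\gamma)=-1$ for $\varphi$ as well. Treating the three types in order, we arrive at

\begin{theorem}\label{five}
Let $n\equiv2\mod4$, $n\ne2,6,10,18,34,58$, and $\delta_P=1$. Then the last five types in \eqref{seven} are achiral.
\end{theorem}

We note that for $n=6$ the type $(18,0,0)$ is chiral. Indeed, $w$ is trivial on $K$ by comparison with $P_2$. The group $O(U^2,P_6)$ is generated by the reflection in a root and by the pairs with $\alpha\in GL_2(\bz)$, $6\,|\,\alpha_{21}$. Up to sign, these $\alpha$ are generated by the reflections in the sides of the ideal quadrilateral $(0,\frac13,\frac12,\infty)$. Each of the four gives an involution $\tau_S$ with $\rk S=2$, and Lemma \ref{ranktwo} applies.

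\medskip

Theorems \ref{achiral}, \ref{eight}, \ref{always} and \ref{five} combine into the following statement. By Sect.~\ref{known} it is equivalent to Theorem \ref{main}.

\begin{theorem}
Let $X\subset\bp^{n+1}$ be a non-singular real K3 surface embedded by the complete linear system of a primitive class of square $2n$. It is chiral in the following cases:

(i) $n=4$ and $(r,a,\delta,\delta_P)=(14,2,0,1)$ or $(14,4,0,0)$;

(ii) $n\equiv2\mod4$ and $(r,a,\delta,\delta_P)=(19,1,1,1)$ or $(18,2,0,1)$.

\noindent Each of these coarse classes consists of two rigid isotopy classes. If $n\ne2,6,10,18,34,58$, then every other coarse class is a single rigid isotopy class.
\end{theorem}

\end{document}
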